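\documentclass[11pt]{article}
\usepackage[width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
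\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Loc}{\mathrm{Loc}_G}
\newcommand{\Conn}{\mathrm{Conn}_G}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{The holonomy of logarithmic flat connections is shifted coisotropic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Bischoff's conjecture that, for a weighted homogeneous free divisor $\{f=0\}\subset\C^k$, the holonomy map from the derived moduli stack of logarithmic flat connections with fixed residue to the stack of local systems on $f^{-1}(S^1)$ is shifted coisotropic. When the residue is not fixed, we prove the same for every free divisor in a complex manifold, on every compact domain with real analytic boundary transverse to the logarithmic vector fields. We also show that the Riemann--Hilbert map for logarithmic connections is a morphism of shifted Poisson stacks, in every dimension and with no condition on the residues.
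\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a complex manifold of dimension $k$ and let $D\subset X$ be a free divisor in the sense of Saito \cite{Sai}, that is, a reduced hypersurface whose sheaf $T_X(-\log D)$ of logarithmic vector fields is locally free. Let $G$ be a connected complex reductive group, and fix a non-degenerate invariant symmetric form $\langle-,-\rangle$ on its Lie algebra $\fg$.

A flat $G$-connection with logarithmic poles on $D$ defines a local system on any submanifold $M$ which avoids $D$. Suppose that $M$ is compact and oriented, of real dimension $d$, possibly with boundary. The restriction map $\Loc(M)\to\Loc(\partial M)$ between derived stacks of local systems is Lagrangian \cite{PTVV,Cal}, and this gives $\Loc(M)$ a $(2-d)$-shifted Poisson structure \cite{MS2}. We always use this Poisson structure on $\Loc(M)$. The subject of this paper is its relation to logarithmic connections.

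Suppose first that $X=\C^k$ and $D=\{f=0\}$, with $f$ homogeneous for a $\C^*$-action with positive weights. Let $A\in\fg$ have semisimple part $S$. Bischoff \cite{Bis} constructed a finite-dimensional model $[\cW(A)/\Aut(S)]$ for the derived stack of logarithmic flat connections whose residue is conjugate to $A$. Our first result proves \cite[Conjecture 1.2]{Bis}.

\begin{theorem}\label{thm:A}
Let $k\geq2$. For every weighted homogeneous free divisor in $\C^k$ and every $A\in\fg$, the holonomy map
\[
r:[\cW(A)/\Aut(S)]\to\Loc(f^{-1}(S^1))
\]
has a natural $(3-2k)$-shifted coisotropic structure. In particular, $[\cW(A)/\Aut(S)]$ has a $(2-2k)$-shifted Poisson structure.
\end{theorem}

The remaining case $k=1$ was the motivation for the conjecture. There $r$ is Lagrangian by work of Boalch and Safronov \cite{Bo2,Saf}. The map $r$ is transcendental, so these statements belong to analytic geometry. All structures in this paper are holomorphic, and they are defined in Section \ref{sec:setup} by the formal localization of \cite{CPTVV,MS2}.

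If the residue is allowed to vary, homogeneity is not needed. Let $W=\{\rho\leq0\}\subset X$ be a compact domain, where $\rho$ is real analytic and $d\rho\neq0$ on the boundary $\Sigma$. We call $W$ \emph{transverse} if at each point of $\Sigma$ there is a germ of logarithmic vector field $v$ with $v(\rho)\neq0$. Examples are a Milnor ball of any plane curve singularity, and $W=X$ when $X$ is compact. Let $\Conn(W,\log D)$ be the derived stack of logarithmic flat connections defined near $W$.

\begin{theorem}\label{thm:B}
Let $D$ be any free divisor, let $W$ be a transverse domain, and let $M\subset\Sigma\setminus D$ be a compact submanifold with boundary, of codimension $0$ in $\Sigma$. The holonomy map
\[
\Conn(W,\log D)\to\Loc(M)
\]
has a natural $(3-2k)$-shifted coisotropic structure.
\end{theorem}

\begin{theorem}\label{thm:C}
Let $D$ be any free divisor and let $W$ be a transverse domain with interior $W^\circ$. Then $\Conn(W,\log D)$ has a natural $(2-2k)$-shifted Poisson structure. For every compact submanifold with boundary $V\subset W^\circ\setminus D$ of codimension $0$, the holonomy map to $\Loc(V)$ is a Poisson morphism. In particular, if $X$ is compact, the Riemann--Hilbert map
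\[
\Conn(X,\log D)\to\Loc(X\setminus D)
\]
is a morphism of $(2-2k)$-shifted Poisson stacks.
\end{theorem}

We now outline the proofs. Section \ref{sec:corner} gives a criterion for a morphism of differential graded Lie algebras (dgla's) to be coisotropic. Section \ref{sec:duality} proves the duality which the criterion requires. The dual of the logarithmic de Rham complex on $W$ is a complex of compactly supported forms, and the important point is that it is an \emph{ideal} in the original complex. Section \ref{sec:BC} deduces Theorems \ref{thm:B} and \ref{thm:C}. Fixing the residue is more delicate. It is a condition at a single point, so it is dual to a delta function, and delta functions cannot be multiplied. In Section \ref{sec:A} we first fix the Euler component of the connection along all of $D$. This condition is described by a complex of vector bundles, which contains its own dual exactly when $k\geq2$. We then restore the finitely many directions which have been lost.

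\subsection*{Earlier work on Poisson geometry}

For curves, the symplectic and Poisson nature of the monodromy map is classical; see \cite{Bo1,BJ} and the references there. For projective $X$ and empty $D$, the compatibility of the derived Riemann--Hilbert correspondence with shifted symplectic forms is treated in \cite{KTY}. Pantev and To\"en \cite{PT1,PT2} study Lagrangian and Poisson structures for local systems and flat connections on open varieties. For $k\geq2$, the evidence for Theorem \ref{thm:A} in \cite{Bis} is a $-2$-shifted Poisson structure on the formal neighbourhood of one connection, for the curves $x^p=y^q$.

Several of our tools come from elsewhere. The corners of Section \ref{sec:corner} are a linear form of the iterated Lagrangian morphisms which Spaide \cite{Sp} takes as his definition of coisotropic structures. To obtain a coisotropic structure in the sense of Melani and Safronov, as the conjecture requires, we use the deformation to the normal cone, which Calaque and Safronov \cite{CS} developed for Lagrangian morphisms. The description of a Poisson structure by a map from the dual complex of fields to the fields appears in work of Butson and Yoo \cite{BY}. A local duality for logarithmic de Rham complexes of free divisors is proved in \cite{CN}. The finiteness theorem which we use is due to Schapira and Schneiders \cite{SS}.

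\section{Logarithmic flat connections and shifted Poisson structures}\label{sec:setup}

\subsection*{The dgla of logarithmic forms}

Write $\Omega=\Omega^\bullet_X(\log D)$, and let $P$ be a smooth principal $G$-bundle near $W$. Let $\cF$ be a dg $\Omega$-module of meromorphic forms which is locally free over $\cO_X$ and agrees with $\Omega$ away from $D$. For a locally closed subset $Z\subset W$ put
\[
\fL(Z,\cF)=\Gamma_c\big(Z,(\mathcal{A}_X^{0,\bullet}\otimes_{\cO_X}\cF\otimes\ad P)|_Z\big).
\]
Its elements are germs along $Z$ of Dolbeault forms, with compact support in $Z$. If $Z$ avoids $D$, these are just germs of smooth $\ad P$-valued forms, and we write $\fL(Z)$. For a closed subset $Z'\subset Z$, cut-off functions give an exact sequence
\begin{equation}\label{eq:excision}
0\to\fL(Z\setminus Z',\cF)\to\fL(Z,\cF)\to\fL(Z',\cF)\to0.
\end{equation}

Each stack $\cX$ of connections that we consider is presented by a graded Lie algebra $\fl$, an affine space of connections modelled on $\fl^1$, and a gauge group with Lie algebra $\fl^0$. It is the quotient of the derived Maurer--Cartan locus by the gauge group. For $\Conn(W,\log D)$ we take $\fl=\fL(W,\Omega)$, the affine space containing the smooth connections on $P$, and the group of germs of smooth gauge transformations. We then take the union over the isomorphism classes of $P$. We will not need this stack to be representable.

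\subsection*{Formal localization}

In \cite{CPTVV,MS2}, a Poisson or coisotropic structure on a stack is a compatible family of such structures on its formal completions, indexed by the points of its de Rham stack. It suffices to use points with values in ordinary, possibly non-reduced, rings \cite[Proposition 1.3.3]{GR}. We use this definition with analytic rings.

A \emph{test algebra} is the ring $\Lambda=\cO_T(K)$ of germs along a compact semianalytic Stein subset $K$ of a complex space $T$. It is Noetherian \cite{Fr}, and its maximal ideals are the points of $K$. Let $J$ be its nilradical and let $\bar\Lambda=\Lambda/J$. A subscript $\Lambda$ denotes sections which depend holomorphically on a parameter near $K$. The modules $\fL(Z,\cF)_\Lambda$ are flat over $\Lambda$, since completed tensor product with a nuclear Fr\'echet space is exact. Their fibre at each point of $K$ is $\fL(Z,\cF)$.

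A \emph{test object} of $\cX$ is a test algebra $\Lambda$ with a family of connections $\nabla$ whose curvature $F_\nabla$ vanishes modulo $J$. A morphism of test objects is a holomorphic base change together with a gauge equivalence between the reductions modulo $J$.

A \emph{dgla over $\cX$} assigns to each test object, naturally in $\Lambda$, a bounded graded Lie algebra $\fh$, flat over $\Lambda$, with a morphism $\fl_\Lambda\to\fh$ and compatible actions of the gauge group and of $\nabla$. Thus $\nabla$ is a derivation of $\fh$ with square $[F_\nabla,-]$, and changing the connection by $\nu$ changes this derivation by $[\nu,-]$. The reduction $\fh/J\fh$ is an honest complex. We call $\fh$ \emph{perfect} if this complex is perfect over $\bar\Lambda$ and commutes with base change up to quasi-isomorphism. Equivalences and perfect pairings are also defined modulo $J$. Once the complexes are known to be perfect, each of these conditions can be checked at the points of $K$.

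Let $C(\fh)$ be the Chevalley--Eilenberg algebra of a perfect dgla, that is, the derived dual of the coalgebra $\Sym_\Lambda(\fh[1])$. It is complete for the filtration in which $J$ and the linear coordinates have degree $1$. Its cotangent complex over $\Lambda$ is dualizable, since modulo the first step of the filtration it is the dual of $(\fh/J\fh)[1]$.

These algebras are functorial in the test object. Indeed, the lifts of a gauge equivalence from $\bar\Lambda$ to $\Lambda$ which depend polynomially on a point of a simplex form a torsor for the contractible simplicial group $\exp(J\fl^0_\Lambda\otimes\Omega^0(\Delta^\bullet))$. A lift $g$ acts by
\begin{equation}\label{eq:gauge}
\nabla+a\ \longmapsto\ g(\nabla+a)g^{-1}=\nabla'+\mathrm{Ad}_g(a)+\nu,\qquad \nu\equiv0\bmod J,
\end{equation}
where $\nabla$ and $\nabla'$ include the de Rham differential of the simplex. This affine map induces a filtered isomorphism of Chevalley--Eilenberg algebras. Hence $C(\fh)$ is a commutative algebra in the category $\cC_\cX$ of presheaves of complete filtered $\Lambda$-modules on test objects.

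The algebra $C(\fl)$ is the algebra of functions on the formal completion of $\cX$, called the algebra of principal parts in \cite{CPTVV}; see \cite{CCN} for its description by curved Lie algebras. Following \cite{To2}, we let $2$-forms have filtration degree $2$ and Poisson brackets have filtration degree $-2$. This replaces the Tate twist of \cite{CPTVV}, and it places no restriction on forms or polyvectors.

\begin{definition}[{cf.\ \cite[\S2.1]{MS2}}]
Assume that $\fl$ is perfect. An $n$-shifted \emph{Poisson structure} on $\cX$ is a $\mathbb{P}_{n+1}$-structure on the commutative algebra $C(\fl)$ in $\cC_\cX$. Let $r:\cX\to\mathcal{Z}$ be a map to an $n$-shifted Poisson stack, and let $R$ be the pullback of the algebra of principal parts of $\mathcal{Z}$. A \emph{coisotropic structure} on $r$ is a $\mathbb{P}_{[n+1,n]}$-structure on $R\to C(\fl)$ which extends the given $\mathbb{P}_{n+1}$-structure on $R$. A \emph{Poisson morphism} is a lift of $R\to C(\fl)$ to a morphism of $\mathbb{P}_{n+1}$-algebras.
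\end{definition}

We use the following results of Melani and Safronov.

\begin{theorem}\label{thm:MS}
Let $\phi:R\to R'$ be a morphism of commutative algebras with dualizable cotangent complexes, in a symmetric monoidal dg category as in \cite[\S1.1]{MS1}.
\begin{enumerate}
\item[(a)] The spaces of $n$-shifted coisotropic structures on $\phi$ and of $n$-shifted Poisson structures on $R$ are Maurer--Cartan spaces of dgla's of $p$-vectors, $p\geq2$. The forgetful map is induced by a morphism of these dgla's. Its fibre on $p$-vectors is a shift of the complex of global sections of $\Sym^p_{R'}(\mathbb{T}_{R'/R}[-n])$. A coisotropic structure includes an $(n-1)$-shifted Poisson structure on $R'$.
\item[(b)] Lagrangian structures on $\phi$ are equivalent to non-degenerate coisotropic structures of the same shift.
\item[(c)] Given Poisson structures on $R$ and $R'$, lifts of $\phi$ to a Poisson morphism are equivalent to coisotropic structures on $R\otimes\overline{R'}\to R'$, where $\overline{R'}$ has the opposite Poisson structure.
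\end{enumerate}
\end{theorem}

Parts (a) and (c) are \cite[\S4.2 and Theorems 4.5, 4.15, 4.21]{MS1}. Part (b) is the statement about algebras which underlies \cite[Theorem 4.22]{MS2}. The equivalence in (b) is defined by Pridham's compatibility condition \cite{Pr}
\[
\mu(\omega,\pi)\simeq\sum_{p\geq2}(p-1)\pi_p,
\]
taken in relative polyvectors. Here $\mu(-,\pi)$ is the multiplicative map with $dx\mapsto[\pi,x]$. This condition is preserved by base change, and it is additive on tensor products of algebras. It is also preserved by the rescaling $(\omega,\pi_p)\mapsto(s^{-1}\omega,s^{p-1}\pi_p)$, which multiplies the $p$-vector part of both sides by $s^{p-1}$. So the equivalence commutes with base change, products and rescaling.

The operads involved are graded by the number of brackets, so (a) and (c) also commute with rescaling. By descent along $\mathbb{G}_m$, the theorem therefore holds with weights: forms of weight $-w$ correspond to Poisson structures whose $p$-vector has weight $(p-1)w$. This applies to a filtration or to an auxiliary grading. See \cite{To1,To2} for a direct treatment of the filtered case.

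\subsection*{Manin pairs}

A \emph{pairing} on a dgla $\fh$ over $\cX$ is a graded symmetric $\Lambda$-bilinear form $\beta$ which is invariant under the bracket and the gauge group. Put
\[
\partial\beta(u,v)=\beta(\nabla u,v)+(-1)^{|u|}\beta(u,\nabla v).
\]
By invariance, $\partial\beta$ is a pairing which does not depend on $\nabla$, and $\partial^2=0$. A pairing of degree $-e$ defines a $2$-form of degree $2-e$ on $C(\fh)$, with constant coefficients. This form is killed by the de Rham differential and preserved by the maps \eqref{eq:gauge}, and the Chevalley--Eilenberg differential acts on it by $\partial$. So closed pairings give closed $2$-forms in $\cC_\cX$, and primitives for $\partial$ give homotopies.

\begin{definition}
A \emph{Manin pair} of dimension $d$ over $\cX$ consists of perfect dgla's $\fz\subset\fb$ with flat quotient, and a closed pairing $\omega$ of degree $1-d$ on $\fb$ which vanishes on $\fz$ and pairs $\fz$ perfectly with $\fb/\fz$.
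\end{definition}

For a Manin pair, $\omega$ is perfect on $\fb$ by the five lemma. Hence it defines a $(3-d)$-shifted Lagrangian structure on $C(\fb)\to C(\fz)$. By Theorem \ref{thm:MS}, $C(\fz)$ acquires a $(2-d)$-shifted Poisson structure.

Let $\epsilon$ be a variable of degree $-1$ with $d\epsilon=1$. For any dgla $\fh$, the dgla $\fh[\epsilon]$ is acyclic. If $\mathfrak{i}\subset\fh$ is a dg ideal, then $\fh+\epsilon\mathfrak{i}$ is a subalgebra of $\fh[\epsilon]$ which is equivalent to $\fh/\mathfrak{i}$. The product $\langle u,v\rangle$ of two forms depending on $\epsilon$ will be written
\[
\langle u,v\rangle=\langle u,v\rangle_0+\epsilon\langle u,v\rangle_1 .
\]
Note that the total differential of $c_0+\epsilon c_1$ is $(dc_0+c_1)-\epsilon\,dc_1$.

\begin{lemma}\label{lem:betti}
Let $M\subset W\setminus D$ be a compact oriented submanifold of dimension $d$, and let $M^\circ=M\setminus\partial M$. Then
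\[
\fz_M=\fL(M),\qquad\fb_M=\fL(M)+\epsilon\fL(M^\circ),\qquad\omega_M=-\int_M\langle-,-\rangle_1
\]
is a Manin pair of dimension $d$. The Poisson algebra $C(\fz_M)$ is the pullback, under the holonomy map, of the algebra of principal parts of $\Loc(M)$.
\end{lemma}

\begin{proof}
On a small ball in $X\setminus D$, the reduction of $\nabla$ is gauge equivalent to the trivial connection, holomorphically in the parameter. By the Poincar\'e lemma, the dgla of forms on the ball is then equivalent to $\fg\otimes\Lambda$, which governs the formal completion of $BG$. Maurer--Cartan spaces \cite{Hi} and stacks of maps to $BG$ both satisfy descent for a finite good cover of $M$. Therefore $\fL(M)$ is perfect and governs the formal completion of $\Loc(M)=\mathrm{Map}(M,BG)$ at the holonomy of $\nabla$. The same holds for $\partial M$, and $\fb_M\to\fL(\partial M)$ is an equivalence by \eqref{eq:excision}. The pairing $\omega_M$ is closed by Stokes' theorem, and it pairs $\fz_M$ perfectly with $\fb_M/\fz_M$ by Poincar\'e--Lefschetz duality.

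The symplectic form on $BG$ is the constant form defined by the pairing on $\fg$. Its pullback under evaluation is thus represented by the form-valued pairing $\langle-,-\rangle$. Transgression is evaluation on the fundamental class, which in this model is integration. Hence the symplectic form on $\Loc(\partial M)$ is given by $\int_{\partial M}\langle-,-\rangle$, and the Lagrangian structure of \cite{Cal} is given by its primitive $\int_M\langle-,-\rangle$ on $\fz_M$. This primitive extends to the pairing $\theta=\int_M\langle-,-\rangle_0$ on $\fb_M$, and
\[
\partial\theta=\int_{\partial M}\langle-,-\rangle_0-\omega_M.
\]
So $\theta$ is a homotopy between the Lagrangian structure of \cite{Cal} and that of the Manin pair. They therefore induce the same Poisson structure.
\end{proof}

\section{Corners}\label{sec:corner}

In this section we give a criterion for a morphism $\fw\to\fz$ to be coisotropic. It is modelled on a manifold whose boundary is divided into two faces. The dgla $\fw$ belongs to the manifold, $\fz$ and $\fy$ belong to the faces, and $\fb$ belongs to their intersection.

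\begin{definition}\label{def:corner}
A \emph{corner} over $\cX$ consists of
\begin{enumerate}
\item a Manin pair $(\fz\subset\fb,\omega)$ of dimension $d$,
\item perfect dgla's $\fw\subset\fy$ with flat quotient, and a morphism $\fy\to\fb$ sending $\fw$ to $\fz$,
\item a pairing $\eta$ on $\fy$ which vanishes on $\fw$ and satisfies $\partial\eta=\omega|_\fy$.
\end{enumerate}
We require that $((b,y),w)\mapsto\omega(b,w)-\eta(y,w)$ be a perfect pairing between the cone of $\fy/\fw\to\fb/\fz$ and $\fw$.
\end{definition}

\begin{proposition}\label{prop:corner}
A corner determines a $(2-d)$-shifted coisotropic structure on $C(\fz)\to C(\fw)$ which extends the Poisson structure defined by the Manin pair.
\end{proposition}

\begin{proof}
We proceed in four steps.

\medskip
\noindent\emph{Step 1: reduction to subalgebras.} Let $\tau$ be a new variable of degree $-1$ with $d\tau=1$. Put
\[
\fb'=\fb\times\fy[\tau],\qquad\fz'=\fz\times\fw[\tau].
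\]
Setting $\tau=0$ is a morphism of graded Lie algebras $\fy[\tau]\to\fy$, so $\eta$ pulls back to a pairing $\tilde\eta$ on $\fy[\tau]$, which vanishes on $\fw[\tau]$. Let $\omega'=\omega-\partial\tilde\eta$. The added factors are acyclic, and $\tilde\eta$ is a homotopy between $\omega'$ and the pullback of $\omega$, relative to $\fz'$. So $(\fz'\subset\fb',\omega')$ is a Manin pair equivalent to the given one.

Embed $\fy$ diagonally in $\fb'$. Then $\fy\cap\fz'=\fw$, and $\omega'|_\fy=\omega|_\fy-\partial\eta=0$. The quotient $\fb'/(\fy+\fz')$ is $\fb/\fz\oplus\tau(\fy/\fw)$, which is the cone in Definition \ref{def:corner}, and
\[
\omega'\big((b,\tau y),(w,w)\big)=\omega(b,w)-\eta(y,w).
\]
We now drop the primes. Thus $\fy$ and $\fz$ are isotropic subalgebras of $\fb$ which meet in $\fw$, and $\fw$ is dual to $\fb/(\fy+\fz)$. The form $\omega$ pairs the exact sequences
\[
0\to\fw\to\fz\to\fz/\fw\to0,\qquad 0\to\fy/\fw\to\fb/\fz\to\fb/(\fy+\fz)\to0.
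\]
It follows that $\fz/\fw$ is dual to $\fy/\fw$.

\medskip
\noindent\emph{Step 2: deformation to the normal cone.} Let $t$ be a variable of degree $0$ and weight $1$. Consider the weight graded dgla's over $\Lambda[t]$
\[
\fz_t=\fw\oplus t\fz[t]\ \subset\ \fb_t=\fy\oplus t\fb[t].
\]
The first is an extension of $t(\fz/\fw)[t]$ by $\fw[t]$, so it is flat and perfect over $\Lambda[t]$. The same argument applies to $\fb_t$ and $\fb_t/\fz_t$. Since $\omega$ vanishes on $\fy$, the pairing $\omega_t=t^{-1}\omega$ on $\fb_t$ takes values in $\Lambda[t]$. It is closed, has weight $-1$, and vanishes on $\fz_t$. Modulo $t$, the modules $\fz_t$ and $\fb_t/\fz_t$ become
\[
\fw\oplus t\,(\fz/\fw)\qquad\text{and}\qquad\fy/\fw\oplus t\,\big(\fb/(\fy+\fz)\big).
\]
The form $\omega_t$ pairs weight $0$ with weight $1$, and it is perfect modulo $t$ by Step 1. The weights are bounded below, so $\omega_t$ is perfect by the graded Nakayama lemma. Thus $(\fz_t\subset\fb_t,\omega_t)$ is a Manin pair over $\Lambda[t]$.

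Apply Theorem \ref{thm:MS}(b) in the category of graded $\C[t]$-modules in $\cC_\cX$. We obtain a $(2-d)$-shifted Poisson structure $\pi_t$ on $C(\fz_t)$ whose $p$-vector has weight $p-1$.

\medskip
\noindent\emph{Step 3: vanishing of the obstructions.} The inclusion $\fw[t]\subset\fz_t$ induces a morphism $\phi_t:C(\fz_t)\to C(\fw)[t]$. The target is concentrated in weights $\geq0$. The relative tangent complex of $\phi_t$ is its completed tensor product, with twisted differential, with
\[
\fz_t/\fw[t]=t\,(\fz/\fw)[t].
\]
It is therefore concentrated in weights $\geq1$, and the $p$-th symmetric power of any shift of it is concentrated in weights $\geq p$. On the other hand, only $p$-vectors of weight $p-1$ enter the dgla's of Theorem \ref{thm:MS}(a). So the fibre described there is zero for every $p\geq2$, and the forgetful map from coisotropic structures on $\phi_t$ to Poisson structures on $C(\fz_t)$ is an equivalence. Hence $\pi_t$ extends to a coisotropic structure on $\phi_t$, uniquely up to a contractible space of choices.

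\medskip
\noindent\emph{Step 4: specialization.} Set $t=1$. This base change sends $\phi_t$ to $C(\fz)\to C(\fw)$, and it sends $(\fz_t\subset\fb_t,\omega_t)$ to $(\fz\subset\fb,\omega)$. So it sends $\pi_t$ to the Poisson structure of the given Manin pair, and the structure of Step 3 to the required coisotropic structure.
\end{proof}

\section{Finiteness and duality}\label{sec:duality}

Let $\cK\subset\Omega$ be a dg ideal which is locally free over $\cO_X$ and agrees with $\Omega$ away from $D$. Define $\cK^!$ in degree $p$ to be the sheaf of meromorphic $p$-forms $\xi$ such that $\xi\wedge\cK^{k-p}\subset\Omega^k_X$. Thus
\[
(\cK^!)^p\cong\mathcal{H}om(\cK^{k-p},\Omega_X^k).
\]

\begin{lemma}\label{lem:dual}
The product $\cK^!\wedge\cK$ consists of holomorphic forms, and $\cK^!$ is a dg module over $\Omega$. If contraction with a vector field $v$ preserves $\cK$, then it preserves $\cK^!$.
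\end{lemma}

\begin{proof}
Since $\cK$ is an ideal, $\cK^!$ is an $\Omega$-module. Let $\xi\in\cK^!$ and $u\in\cK$. The product of $\xi\wedge u$ with any holomorphic form of complementary degree is holomorphic, so $\xi\wedge u$ is holomorphic. If the degrees of $\xi$ and $u$ add up to $k-1$, it follows that $d\xi\wedge u=d(\xi\wedge u)\pm\xi\wedge du$ is holomorphic. If they add up to $k+1$, then $\iota_v\xi\wedge u=\pm\xi\wedge\iota_vu$.
\end{proof}

\begin{definition}
The ideal $\cK$ is \emph{admissible} for $W$ if $\cK^!\subset\cK$, and if at every point of $\Sigma$ there is a germ of logarithmic vector field $v$ with $v(\rho)\neq0$ and $\iota_v\cK\subset\cK$.
\end{definition}

Since $D$ is free, $\Omega$ is an exterior algebra with top term $\Omega^k_X(D)$ \cite{Sai}. Hence $\Omega^!=\Omega(-D)$, and $\Omega$ is admissible for every transverse domain.

We use the following special case of the finiteness and regularity theorems for elliptic pairs.

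\begin{theorem}[Schapira--Schneiders \cite{SS}]\label{thm:SS}
Let $T$ be a complex manifold. Let $\cG$ be a bounded complex of coherent sheaves on $X\times T$ whose differentials are $\cO_T$-linear differential operators. Let $\mathsf{F}$ be an $\mathbb{R}$-constructible sheaf on $X$ with compact support. Assume that the relative characteristic variety of the induced complex $\cG\otimes_\cO\mathcal{D}_{X\times T/T}$ meets $SS(\mathsf{F})\times T$ only in the zero section. Then the direct image of $\mathsf{F}\otimes\cG$ on $T$ has coherent cohomology. If $T$ is a point, the natural map
\[
\mathsf{F}\otimes\cG\to R\mathcal{H}om\big(R\mathcal{H}om(\mathsf{F},\C_X),\cG\big)
\]
is an isomorphism.
\end{theorem}

\begin{proposition}\label{prop:duality}
Let $\cK$ be admissible, and let $\nabla$ be a flat family of logarithmic connections near $W$ over a reduced test algebra $\Lambda$. Then $\fL(W,\cK)_\Lambda$ and $\fL(W^\circ,\cK^!)_\Lambda$ are perfect complexes, and $\int_W\langle-,-\rangle$ is a perfect pairing between them.
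\end{proposition}

\begin{proof}
The $(0,1)$-part of $\nabla$ is integrable, so it makes $P$ a holomorphic bundle near $W\times K$ in $X\times T$. The remaining part is a flat relative logarithmic connection. Let $\cG$ be $\cK\otimes\ad P$ or $\cK^!\otimes\ad P$ with this differential. By the Dolbeault lemma with parameters and Cartan's Theorem B, our two complexes compute the sections over $K$ of the direct images of $\C_W\otimes\cG$ and $\C_{W^\circ}\otimes\cG$, respectively. Coherence is a local question on $T$, so we may embed $T$ in a manifold and extend $\cG$ by zero.

The symbol of the differential of $\cG$ at a covector $\zeta$ is multiplication by $\zeta$. For $v$ as in the definition of admissibility, $\iota_v$ acts on $\cG$ by Lemma \ref{lem:dual}, and $[\iota_v,\zeta\wedge-]=\zeta(v)$. So the symbol complex is exact wherever $\zeta(v)\neq0$, and the characteristic variety avoids these covectors. The non-zero covectors in the microsupports of $\C_W$ and $\C_{W^\circ}$ are multiples of $\partial\rho$ along $\Sigma$. Hence Theorem \ref{thm:SS} applies, and both complexes have finitely generated cohomology. They are bounded complexes of flat modules over a Noetherian ring, so they are perfect.

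By Lemma \ref{lem:dual} and Stokes' theorem, the pairing is defined and is a chain map. It suffices to show that it is perfect at each point of $K$, so let $\Lambda=\C$. The second part of Theorem \ref{thm:SS}, with $\mathsf{F}=\C_W$, shows that restriction is a quasi-isomorphism from $\fL(W,\cK)$ to the Dolbeault complex of $\cK\otimes\ad P$ on $W^\circ$ with arbitrary supports. This is a complex of Fr\'echet spaces with finite-dimensional cohomology, so its differentials have closed range. Its topological dual therefore computes the dual cohomology \cite{Se}. The dual complex consists of the compactly supported currents on $W^\circ$ with values in $\cK^!\otimes\ad P$. The inclusion of $\fL(W^\circ,\cK^!)$ in it is a quasi-isomorphism, by the Dolbeault lemma for currents and the finite filtration by holomorphic degree.
\end{proof}

\section{Proof of Theorems \ref{thm:B} and \ref{thm:C}}\label{sec:BC}

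\subsection*{Restriction to the boundary}

Let $M\subset\Sigma\setminus D$ be as in Theorem \ref{thm:B}, with the boundary orientation. We prove a statement which also allows constraints along $D$.

\begin{proposition}\label{prop:main}
Let $\cX$ be a stack of logarithmic connections near $W$, let $\cK$ be admissible, and put $\fk=\fL(W,\cK)$. Let $\fw$ be a dgla over $\cX$ such that $\fk\subset\fw\subset\fL(W,\Omega)$ and $\fw/\fk$ is free of finite rank. Then $C(\fz_M)\to C(\fw)$ has a natural $(3-2k)$-shifted coisotropic structure which extends the Poisson structure of Lemma \ref{lem:betti}.
\end{proposition}

\begin{proof}
The dgla $\fw$ is perfect by Proposition \ref{prop:duality}. We extend the restriction map $\fw\to\fz_M$ to a corner. The set $W^\circ\cup M^\circ$ is open in $W$. Put
\[
\fj=\fL(W^\circ\cup M^\circ,\cK^!).
\]
By admissibility $\fj\subset\fk$, and both are dg ideals of $\fw$. Restriction to $M$ gives a morphism $\fw+\epsilon\fj\to\fb_M$, and we write $\omega$ for the pullback of $\omega_M$. By \eqref{eq:excision} there is an exact sequence
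\begin{equation}\label{eq:j}
0\to\fL(W^\circ,\cK^!)\to\fj\to\fL(M^\circ)\to0.
\end{equation}

For $u,v\in\fk+\epsilon\fj$, the form $\langle u,v\rangle_1$ is smooth by Lemma \ref{lem:dual}, and it vanishes near $\Sigma\setminus M^\circ$. So we can define a pairing on $\fk+\epsilon\fj$ by
\[
\eta(u,v)=\int_W\langle u,v\rangle_1.
\]
It is invariant under $\fw+\epsilon\fj$ and vanishes on $\fk$. Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\partial\eta(u,v)=-\int_Wd\langle u,v\rangle_1=-\int_M\langle u,v\rangle_1=\omega(u,v).
\end{equation}

If $\fw=\fk$ we can take $\fy=\fk+\epsilon\fj$. In general the integrand may have poles when one argument lies in $\fw$, and we adjoin the missing values of $\eta$ as new variables. Let $\fn$ be the graded module of pairs $(x,\lambda)$, where $x\in\epsilon\fj$ and $\lambda$ is a linear form on $\fw$ which extends $\eta(x,-)|_\fk$. It is an extension of $\epsilon\fj$ by a shift of $(\fw/\fk)^\vee$. For $x=\epsilon\xi$ the total differential is $\nabla x=\xi+x'$, where $x'=-\epsilon\nabla\xi$. On $\fy=\fw\oplus\fn$ we extend the dgla structure of $\fw$ by
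\begin{align*}
[(x,\lambda),u]&=\big([x,u],\ \lambda([u,-])\big),\qquad[\fn,\fn]=0,\\
\nabla(x,\lambda)&=\xi+\big(x',\ \omega(x,-)-(-1)^{|x|}\lambda\circ\nabla\big),
\end{align*}
for $u\in\fw$. The pairs on the right lie in $\fn$, by the invariance of $\eta$ and by \eqref{eq:stokes}. Define $\eta$ on $\fy$ by $\eta((x,\lambda),u)=\lambda(u)$, and let it vanish on $\fw$ and on $\fn$.

As a graded Lie algebra, $\fy$ is the semidirect product of $\fw$ with a module, and $\eta$ is invariant by construction. The Leibniz rule for $[\fn,\fw]$ follows from the invariance of $\omega$. The identity $\nabla^2=[F_\nabla,-]$ follows from $\partial\omega=0$. The equation $\partial\eta=\omega$ holds on $\fn\times\fw$ by the definition of $\nabla$, and both sides vanish on $\fw\times\fw$.

It remains to consider two elements $(x_i,\lambda_i)$ of $\fn$, with $x_i=\epsilon\xi_i$. The equation $\partial\eta=\omega$ involves only $\lambda_1(\xi_2)$ and $\lambda_2(\xi_1)$. Since $\xi_i\in\fk$, it reduces to \eqref{eq:stokes}. The Leibniz rule requires the vanishing of
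\[
[\xi_1,(x_2,\lambda_2)]+(-1)^{|x_1|}[(x_1,\lambda_1),\xi_2].
\]
The first component is $z=[\xi_1,x_2]+(-1)^{|x_1|}[x_1,\xi_2]$, which is zero by the Leibniz rule in $\fw+\epsilon\fj$. The second component, evaluated on $u\in\fw$, involves only $\lambda_2([\xi_1,u])$ and $\lambda_1([\xi_2,u])$. The arguments lie in the ideal $\fk$, so these values are given by the integral. By pointwise invariance on $W\setminus D$, the total integrand is $\langle z,u\rangle_1=0$.

Thus $\fy$ is a dgla, and forgetting $\lambda$ gives a morphism $\fy\to\fw+\epsilon\fj\to\fb_M$ with $\partial\eta=\omega$. The construction is gauge equivariant. By \eqref{eq:j}, Lemma \ref{lem:betti} and Proposition \ref{prop:duality}, $\fy$ is perfect.

Finally we check non-degeneracy. By \eqref{eq:j}, the map $\fy/\fw=\fn\to\fb_M/\fz_M$ is surjective. Its cone is therefore a shift of its kernel $\fn^\circ$, and we must show that $\eta$ pairs $\fn^\circ$ perfectly with $\fw$. Up to shifts, $\eta$ pairs the exact sequences
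\[
0\to(\fw/\fk)^\vee\to\fn^\circ\to\epsilon\fL(W^\circ,\cK^!)\to0,\qquad 0\to\fk\to\fw\to\fw/\fk\to0.
\]
The pairing of $(\fw/\fk)^\vee$ with $\fw/\fk$ is evaluation. The pairing of $\epsilon\fL(W^\circ,\cK^!)$ with $\fk$ is perfect by Proposition \ref{prop:duality}. So we have a corner, and Proposition \ref{prop:corner} applies with $d=2k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Proposition \ref{prop:main} with $\cK=\Omega$ and $\fw=\fk=\fL(W,\Omega)$, and use Lemma \ref{lem:betti}.
\end{proof}

\subsection*{Restriction to the complement of the divisor}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\fl=\fL(W,\Omega)$. By Stokes' theorem and Proposition \ref{prop:duality},
\[
\fl\ \subset\ \fb_W=\fl+\epsilon\fL(W^\circ,\Omega^!),\qquad\omega_W=-\int_W\langle-,-\rangle_1,
\]
is a Manin pair of dimension $2k$. This defines the Poisson structure on $\Conn(W,\log D)$.

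Now consider the product Manin pair $\fz=\fz_V\times\fl\subset\fb=\fb_V\times\fb_W$, with the pairing $\omega_V-\omega_W$. It induces the Poisson algebra $C(\fz_V)\otimes\overline{C(\fl)}$. Since $V^\circ$ is open and avoids $D$, extension by zero embeds $\fL(V^\circ)$ in $\fL(W^\circ,\Omega^!)$ as an ideal of $\fl$. Put
\[
\fw=\fl,\qquad\fy=\fl+\epsilon\fL(V^\circ),
\]
and map $\fy$ diagonally to $\fb$. The pairings $\omega_V$ and $\omega_W$ agree on $\fy$, so we may take $\eta=0$.

The map $\fy/\fw\to\fb/\fz$ is injective with cokernel $\epsilon\fL(W^\circ,\Omega^!)$. This cokernel is dual to $\fw$ by Proposition \ref{prop:duality}, so we have a corner. By Proposition \ref{prop:corner}, the morphism $C(\fz_V)\otimes\overline{C(\fl)}\to C(\fl)$ is coisotropic. By Theorem \ref{thm:MS}(c) and Lemma \ref{lem:betti}, the holonomy map is a Poisson morphism. For the last assertion, take $W=X$ and let $V$ be the complement of an open regular neighbourhood of $D$.
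\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection*{The finite-dimensional dgla}

We first recall the model of \cite[\S3]{Bis}. Let $E=\sum n_iz_i\partial_{z_i}$ be the Euler vector field, with positive integer weights, and suppose that $E(f)=mf$. Put $\alpha_0=\frac1m\,d\log f$, so that $\iota_E\alpha_0=1$. The residue of a connection $d+a$ on the trivial bundle is $(\iota_Ea)(0)\in\fg$.

Let $A=S+N_0$ be the Jordan decomposition, and let $L_S=L_E+\ad_S$, where $L_E$ is the Lie derivative. The kernel $\fu$ of $L_S$ on $\Omega(\C^k)\otimes\fg$ is a finite-dimensional graded Lie algebra, and $\fu^0$ is the Lie algebra of the group $\Aut(S)$ of gauge transformations preserving the operator $E+S$. Evaluation at $0$ maps $\Aut(S)$ onto the centralizer $G_S$. The derived manifold $\cW(A)$ is the derived locus of flat connections $d+\alpha_0S+a$ with $a\in\fu^1$ and $(\iota_Ea)(0)$ in the $G_S$-orbit of $N_0$.

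The group $\Aut(S)$ acts transitively on this orbit. The stabilizer of $N_0$ is the subgroup $H$ of those $g$ for which $g(0)$ centralizes $A$. So $\cX=[\cW(A)/\Aut(S)]$ is presented by the group $H$, the affine space $d+\alpha_0A+\fv^1$, and the dgla $\fv$ given by
\[
\fv^0=\{u\in\fu^0\mid[A,u(0)]=0\},\qquad\fv^1=\{u\in\fu^1\mid(\iota_Eu)(0)=0\},\qquad\fv^{\geq2}=\fu^{\geq2}.
\]

Let $W$ be the closed unit ball, with $\rho=\|z\|^2-1$. Then $E(\rho)=\sum n_i|z_i|^2$ is positive on $\Sigma$. Every orbit of $\mathbb{R}_{>0}\subset\C^*$ in $\C^k\setminus D$ meets each of $\Sigma$ and $f^{-1}(S^1)$ exactly once, transversally. This gives an isotopy between $\Sigma\setminus D$ and $f^{-1}(S^1)$, which identifies the two holonomy maps. For small $\delta>0$, the set $M=\{z\in\Sigma\mid|f(z)|\geq\delta\}$ is a compact manifold with boundary onto which $\Sigma\setminus D$ retracts. Thus the Poisson stack $\Loc(f^{-1}(S^1))$ is $\Loc(M)$, and $r$ is induced by the restriction map $\fv\to\fz_M$.

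\subsection*{The Euler ideal}

Let $U=\ker\iota_E\subset\Omega$. Then $U$ is the exterior algebra on a locally free sheaf $U^1$ of rank $k-1$, and $\Omega=U\oplus\alpha_0U$. Define
\[
\cK=\big(f\cO\oplus U^{\geq1}\big)\otimes\C[\alpha_0].
\]

\begin{lemma}\label{lem:euler}
If $k\geq2$, then $\cK$ is admissible for $W$.
\end{lemma}

\begin{proof}
The vector field $E$ is tangent to $D$. Restricting forms to $D$ and to the direction $E$ gives a morphism of dg algebras $\Omega\to\cO_D[\alpha_0]$, where the target has differential $\alpha_0E$. Its kernel is $\cK$, so $\cK$ is a dg ideal. It is locally free, agrees with $\Omega$ away from $D$, and is preserved by $\iota_E$.

The wedge product pairs $U^p$ perfectly with $\alpha_0U^{k-1-p}$, with values in $\alpha_0U^{k-1}=f^{-1}\Omega^k_{\C^k}$. Therefore
\[
\cK^!=\big(fU^{\leq k-2}\oplus U^{k-1}\big)\otimes\C[\alpha_0].
\]
This is contained in $\cK$ because $k-1\geq1$.
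\end{proof}

Let $\fk=\fL(W,\cK)$, and put
\[
\fw=\fv+\fk\subset\fL(W,\Omega).
\]
Since $\fk$ is a gauge invariant dg ideal, $\fw$ is a dgla over $\cX$. The quotient $\fw/\fk=\fv/(\fv\cap\fk)$ is finite-dimensional.

\begin{lemma}\label{lem:model}
If $k\geq 2$, the inclusion $\fv\to\fw$ is an equivalence.
\end{lemma}

\begin{proof}
Both dgla's are perfect, by Lemma \ref{lem:euler} and Proposition \ref{prop:duality}. So it suffices to consider a single flat connection $\nabla=d+\alpha_0S+a$, with $a\in\fu^1$ and $N=\iota_Ea$ satisfying $N(0)=N_0$. We must show that $\fw/\fv=\fk/(\fv\cap\fk)$ is acyclic.

The closed ball has a basis of Stein neighbourhoods, so $\fk$ is quasi-isomorphic to its subcomplex $Q=\cK(W)\otimes\fg$ of holomorphic germs. Every element of $Q$ has a Taylor expansion in eigenvectors of $L_S$, which converges on a slightly larger ball. The eigenvalues lie in finitely many translates of $\mathbb{Z}_{\geq0}$, so the non-zero ones are bounded away from $0$. Hence $Q=Q_0\oplus Q'$, where $Q_0$ is the kernel of $L_S$ and $L_S$ is invertible on $Q'$. The operators $\nabla$, $\iota_E$ and $\ad_N$ commute with $L_S$, so they preserve this decomposition.

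The elements of $Q_0$ are homogeneous, so they extend to $\C^k$ and lie in $\fu$. They lie in $\fv$, because $\cK^0=\iota_E\cK^1=f\cO$ vanishes at the origin. Thus $Q_0=\fv\cap\fk$, and it remains to show that $Q'$ is acyclic.

We use the Euler homotopy, as in \cite[\S4]{Bis}. The equation $L_SN=0$ says that $N$ changes by conjugation along the flow of $E$. So the characteristic polynomial of $\ad_{N(z)}$ is constant on $\C^*$-orbits, and it equals that of $\ad_{N_0}$ by continuity. Hence $\ad_N$ is nilpotent. It follows that
\[
[\iota_E,\nabla]=L_S+\ad_N
\]
is invertible on $Q'$. It is also null-homotopic, so $Q'$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:euler} and Proposition \ref{prop:main}, the morphism $C(\fz_M)\to C(\fw)$ has a $(3-2k)$-shifted coisotropic structure. By Lemma \ref{lem:betti}, its source is the pullback under $r$ of the Poisson algebra of principal parts of $\Loc(M)$. By Lemma \ref{lem:model}, its target is equivalent to $C(\fv)$, the algebra of principal parts of $\cX$. This is a coisotropic structure on $r$. It includes a $(2-2k)$-shifted Poisson structure on $\cX$ by Theorem \ref{thm:MS}(a).
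\end{proof}

\section{Plane curves}

Every reduced plane curve is a free divisor \cite{Sai}. Its logarithmic vector fields span the tangent space of $\C^2$ away from the curve, and the tangent space of the curve at its smooth points. Small spheres around a singular point are transverse to the curve, so every Milnor ball is a transverse domain. Theorem \ref{thm:B} therefore has the following consequence.

\begin{corollary}
Let $(D,0)\subset(\C^2,0)$ be any reduced curve germ, let $W$ be a Milnor ball, and let $M\subset S^3$ be the exterior of its link. Then $\Conn(W,\log D)\to\Loc(M)$ is $-1$-shifted coisotropic, and $\Conn(W,\log D)$ is $-2$-shifted Poisson.
\end{corollary}

\begin{example}
Let $f=x^p-y^q$ with $p$ and $q$ coprime. Theorem \ref{thm:A} gives a $-2$-shifted Poisson structure on the whole of $[\cW(A)/\Aut(S)]$, for every $A$. The computations of \cite[\S5]{Bis} show what coisotropy looks like to first order at the connection $d+\alpha_0S$. There, the monodromy invariant part of $H^1(f^{-1}(1))\otimes\fg$ is graded by an integer $c$, the power of $f$ in a homogeneous representative. The intersection form pairs $c$ with $-c$, and the logarithmic classes are those with $c\geq0$. So they contain their orthogonal, which is the part with $c>0$. The inclusion is strict whenever $c=0$ occurs.
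\end{example}

\begin{remark}
The proofs of Theorems \ref{thm:B} and \ref{thm:C} use only that $T_X(-\log D)$ is a locally free Lie subalgebroid of $T_X$ which equals $T_X$ away from $D$. They apply to any such subalgebroid, and hence to connections with poles of higher order. In that case $\Omega^!=\Omega(-D')$, where $D'$ is the divisor of the determinant of the anchor.
\end{remark}

\begin{remark}
The Poisson structure of Theorem \ref{thm:A} is constructed as a holomorphic structure, and we do not claim that it is algebraic. We have not compared it with the formal structure defined by the Manin triple of \cite[\S5]{Bis}. Nor have we compared the two Poisson structures on $\Conn(W,\log D)$ given by Theorems \ref{thm:B} and \ref{thm:C}. None of the theorems depends on these comparisons.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bis} F. Bischoff, \emph{The derived moduli stack of logarithmic flat connections}, arXiv:2301.00962.

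\bibitem{BJ} I. Biswas and L. C. Jeffrey, \emph{Poisson structure on character varieties, II}, arXiv:2508.13854.

\bibitem{Bo1} P. Boalch, \emph{Symplectic manifolds and isomonodromic deformations}, Adv. Math. 163 (2001).

\bibitem{Bo2} P. Boalch, \emph{Riemann--Hilbert for tame complex parahoric connections}, Transform. Groups 16 (2011).

\bibitem{BY} D. Butson and P. Yoo, \emph{Degenerate classical field theories and boundary theories}, arXiv:1611.00311.

\bibitem{Cal} D. Calaque, \emph{Lagrangian structures on mapping stacks and semi-classical TFTs}, Contemp. Math. 643 (2015).

\bibitem{CCN} D. Calaque, R. Campos and J. Nuiten, \emph{Lie algebroids are curved Lie algebras}, arXiv:2103.10728.

\bibitem{CPTVV} D. Calaque, T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, \emph{Shifted Poisson structures and deformation quantization}, J. Topol. 10 (2017).

\bibitem{CS} D. Calaque and P. Safronov, \emph{Shifted cotangent bundles, symplectic groupoids and deformation to the normal cone}, arXiv:2407.08622.

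\bibitem{CN} F. J. Calder\'on-Moreno and L. Narv\'aez-Macarro, \emph{Dualit\'e et comparaison sur les complexes de de Rham logarithmiques par rapport aux diviseurs libres}, Ann. Inst. Fourier 55 (2005).

\bibitem{Fr} J. Frisch, \emph{Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. 4 (1967).

\bibitem{GR} D. Gaitsgory and N. Rozenblyum, \emph{Crystals and D-modules}, Pure Appl. Math. Q. 10 (2014).

\bibitem{Hi} V. Hinich, \emph{Descent of Deligne groupoids}, Internat. Math. Res. Notices (1997).

\bibitem{KTY} J. Kryczka, Y. Tanaka and S.-T. Yau, \emph{Lagrangian correspondences of nonabelian Hodge type and shifted twistor structures}, arXiv:2606.30637.

\bibitem{MS1} V. Melani and P. Safronov, \emph{Derived coisotropic structures I: affine case}, Selecta Math. 24 (2018).

\bibitem{MS2} V. Melani and P. Safronov, \emph{Derived coisotropic structures II: stacks and quantization}, Selecta Math. 24 (2018).

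\bibitem{PT1} T. Pantev and B. To\"en, \emph{Poisson geometry of the moduli of local systems on smooth varieties}, Publ. Res. Inst. Math. Sci. 57 (2021).

\bibitem{PT2} T. Pantev and B. To\"en, \emph{Moduli of flat connections on smooth varieties}, Algebr. Geom. 9 (2022).

\bibitem{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013).

\bibitem{Pr} J. P. Pridham, \emph{Shifted Poisson and symplectic structures on derived $N$-stacks}, J. Topol. 10 (2017).

\bibitem{Saf} P. Safronov, \emph{Quasi-Hamiltonian reduction via classical Chern--Simons theory}, Adv. Math. 287 (2016).

\bibitem{Sai} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980).

\bibitem{SS} P. Schapira and J.-P. Schneiders, \emph{Elliptic pairs I. Relative finiteness and duality}, Ast\'erisque 224 (1994), 5--60.

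\bibitem{Se} J.-P. Serre, \emph{Un th\'eor\`eme de dualit\'e}, Comment. Math. Helv. 29 (1955).

\bibitem{Sp} T. Spaide, \emph{Shifted symplectic and Poisson structures on spaces of framed maps}, arXiv:1607.03807.

\bibitem{To1} N. Tomi\'c, \emph{Shifted Lagrangian thickenings of shifted Poisson derived schemes}, arXiv:2506.23348.

\bibitem{To2} N. Tomi\'c, \emph{AKSZ construction for shifted Poisson structures}, arXiv:2601.04064.

\end{thebibliography}

\end{document}
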